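# Online and Output-Sensitive Coalgebraic Partition Refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partition refinement minimizes a state-based system in time $O(m\log n)$, provided that the whole system is known in advance. We remove this proviso and sharpen the logarithm. In *online minimization*, states arrive in batches that may contain cycles and may point to earlier states. Each state must be assigned to its behavioural equivalence class on arrival. For every type functor covered by the generic algorithm of Wißmann, Dorsch, Milius and Schröder, we process $s$ states and edges in expected time $O(s\log^2 s\log\log s)$. If edges cannot cancel, as in automata, transition systems and Markov chains, we achieve $O(s\log\mu\log\log\mu)$. Here $\mu$ is the largest cyclomatic number of a strongly connected component of the *minimized* system. To our knowledge, this bound is new even offline. It is linear for bounded $\mu$, and so extends the classical linear bounds for acyclic, one-letter and disjoint-cycle automata.

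## 1. Introduction

Minimization identifies the states of a system that have the same behaviour. Its cost depends on the cycles of the system.

1. Without cycles, states can be processed from the bottom up, looking up each one in a table of the behaviours seen so far. This is hash-consing. It takes linear time and works while the system is still being built.
2. With cycles, one uses partition refinement. It takes time $O(m\log n)$ for $n$ states and $m$ edges, and needs the complete system.

The second bound is due to Hopcroft [Hop71] for deterministic automata and to Paige and Tarjan [PT87] for transition systems. It also holds for Markov chains [VF10]. Wißmann, Dorsch, Milius and Schröder [WDMS20] obtained all of these from one algorithm for coalgebras of a functor with a *refinement interface*. Jacobs and Wißmann [JW23] later widened the class of functors. The logarithm cannot be avoided by partition refinement alone [BBG17, GMV23], and Hopcroft's algorithm can incur it on a single cycle [BC04].

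Linear time is known for some special shapes (see the survey [BBCF10]). These are one-letter automata [PTB85], acyclic automata and transition systems [Rev92, DPP04], and automata whose strongly connected components are simple cycles [AZ08].

Extending hash-consing to cyclic data has been studied for regular trees and recursive types. Mauborgne [Mau00] gave a quadratic algorithm, which Horbach and Woop [HW] refined; see also Considine [Con00]. The main obstacle is that a small new cycle may duplicate part of a large stored component to which it is attached. We know of no earlier method that detects this in time nearly linear in the new cycle alone.

In this paper we overcome this obstacle generically. Write $\lg x=\max(1,\log_2x)$, and let $s$ be the total number of states and edges inserted.

- **Every functor of [WDMS20]** admits online minimization in expected time $O(s\lg^2s\,\lg\lg s)$ (Theorem 4.2).
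- **If edges cannot cancel**, expected time $O(s\lg\mu\,\lg\lg\mu)$ suffices (Theorem 6.5). Here $\mu$ is the maximum, over the strongly connected components of the minimized system, of the number of edges minus the number of states plus one.

The second result bounds the cost by the amount of recursion in the behaviour, however the input is presented. It does not improve the offline worst case, where $\mu$ is polynomial in $n$. Whether Hopcroft's bound can be beaten on all automata remains open.

### Overview of the paper

Section 2 fixes the setting. In Section 3 we record a run of partition refinement as a *script*, and show that a script can be replayed on new states without visiting the old system. The names used in scripts are close to the modal certificates of [WMS22]; the replay is new. Section 4 combines replay with the logarithmic method [BS80].

Section 5 reduces a minimal component to a *skeleton* of size $O(\mu^2)$, using string algorithms. Section 6 assembles the output-sensitive algorithm. Its division into components, with a separate test for attached cycles, follows [Mau00, AZ08]. Section 7 shows that allowing new edges between *old* states makes the problem quadratic, under a standard conjecture.

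## 2. Preliminaries

### 2.1. Refinement Interfaces

We fix a functor $H\colon\mathsf{Set}\to\mathsf{Set}$ that preserves injections, and recall some notions from [WDMS20]. For $S\subseteq C\subseteq Y$, the map $\chi_S^C\colon Y\to3$ has value $2$ on $S$, value $1$ on $C\setminus S$, and value $0$ elsewhere.

An *encoding* presents $\tau\in HY$ by its *type* $H!(\tau)\in H1$ and a finite bag of labelled edges with targets in $Y$. Let $\ell_\tau(S)$ be the bag of labels of the edges into $S$. A *refinement interface* consists of functions $\mathsf{init}$ and $\mathsf{update}$ for which there are *weights* $w_\tau(C)$ with

$$
\begin{aligned}
\mathsf{init}(H!(\tau),\ell_\tau(Y))&=w_\tau(Y),\\
\mathsf{update}(\ell_\tau(S),w_\tau(C))&=\big(w_\tau(S),\,H\chi_S^C(\tau),\,w_\tau(C\setminus S)\big).
\end{aligned}\tag{2.1}
$$

Comparing with the case $S=\emptyset$, we see that if $\tau$ has no edge into $S$, then

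$$H\chi_S^C(\tau)=H\chi_\emptyset^C(\tau)\quad\text{and}\quad w_\tau(C\setminus S)=w_\tau(C).\tag{2.2}$$

For a map $r\colon Y\to Y'$, we present $Hr(\tau)$ by *redirecting* the edges of $\tau$ along $r$. Equations (2.1) remain valid, with weights $w_\tau(r^{-1}C)$.

The functor $H$ is *zippable* if the canonical map $H(A+B)\to H(A+1)\times H(1+B)$ is always injective. We need one consequence.

**Fact 2.1** ([WDMS20, Section 5]). *Let $H$ be zippable, let $C$ be a fibre of $c\colon Y\to K$, and let $S\subseteq C$. Two elements of $HY$ agree under $H\langle c,\chi_S^C\rangle$ iff they agree under both $Hc$ and $H\chi_S^C$.*

**Assumption 2.2.** Throughout, $H$ is zippable and has a refinement interface whose two functions run in linear time. Labels, weights, and elements of $H1$ and $H3$ occupy $O(1)$ machine words. Elements of $H1$ and $H3$ have unique representations.

We work on a word RAM with hashing. All our algorithms are always correct, and all running times are expected times. To *intern* an object is to obtain an identifier for it that is shared exactly by equal objects and never changes.

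Lists can be interned in linear time. So can finite sets of identifiers: give each identifier an independent random word, hash a set to the exclusive or of its words, and compare sets by marking.

**Definition 2.3.** The *support* $\operatorname{supp}\tau$ is the set of targets of the edges of $\tau$. The encoding is *positive* if $\operatorname{supp}Hr(\tau)=r[\operatorname{supp}\tau]$ for all $r$ and $\tau$.

The encodings in [WDMS20] of finite sets, bags, distributions and polynomial functors are positive. Positivity is inherited by coproducts. It fails for group-valued weights, since two edges with opposite weights vanish when their targets are merged.

**Lemma 2.4.** *Let the encoding be positive. Given $\tau\in HY$, with $Y$ finite, and a map $q$ from $Y$ to identifiers, we can intern $Hq(\tau)$ in time linear in the size of $\tau$. Moreover, $Hq(\tau)$ depends only on the restriction of $q$ to $\operatorname{supp}\tau$.*

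*Proof.* Put $u=Hq(\tau)$ and intern the set $\operatorname{supp}u$. When a set is first seen, we fix an order $z_1,\dots,z_k$ on it, and we reuse this order ever after. Let $C_i$ be the complement of $\{z_1,\dots,z_{i-1}\}$. One call of $\mathsf{init}$ and $k$ calls of $\mathsf{update}$ yield the values $H\chi_{\{z_i\}}^{C_i}(u)$. We intern the list of the support, the type and these values.

This list is a function of $u$. Conversely, suppose that $u$ and $u'$ have the same list. Both lie in $HF$ for some finite $F$. Extend $z_1,\dots,z_k$ to an enumeration of $F$, and let $p_i$ collapse $C_{i+1}$ to a point.

We show $Hp_i(u)=Hp_i(u')$ by induction on $i$. For $i=0$, this is equality of types. For the step, Fact 2.1 requires agreement under $H\chi_{\{z_i\}}^{C_i}$. For $i\le k$, this is given. For $i>k$, it follows from (2.2), because $\chi_\emptyset^{C_i}$ factors through $p_{i-1}$. The last $p_i$ is injective, so $u=u'$.

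Finally, the list was computed from the values of $q$ on $\operatorname{supp}\tau$ alone. ∎

### 2.2. Open Systems and Online Minimization

An *open system* over a set $Z$ of *constants* is a finite coalgebra $X$ for the functor $\mathbb N\times H(-+Z)$. Thus each state $x$ has a *colour* and a structure $\xi(x)\in H(X+Z)$. Colours are $0$ unless stated otherwise, and ordinary $H$-coalgebras are the case $Z=\emptyset$.

The *successors* of $x$ are the targets of its edges, and those in $X$ are *internal*. We write $\|X\|$ for the number of states plus the number of edges. We abbreviate $H(h+Z)$ to $Hh$.

A *morphism* $h$ preserves colours and satisfies $\xi\circ h=Hh\circ\xi$. A *congruence* is an equivalence, with quotient map $\kappa$, such that related states agree in colour and under $H\kappa\circ\xi$. *Behavioural equivalence* $\sim$ is the largest congruence. A system is *simple* if $\sim$ is equality. The quotient by $\sim$ is simple, and morphisms preserve and reflect $\sim$ (see [Rut00; WDMS20, Section 2]).

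**Definition 2.5.** In *online minimization* we start with the empty coalgebra. An *insertion* extends the current coalgebra $X$ by a finite set $N$ of states with an encoded structure $N\to H(X+N)$. Before the next insertion, we must give each new state a permanent identifier. Two states must have the same identifier iff they are behaviourally equivalent.

A *component* is a strongly connected component of the successor graph. It is *cyclic* if it contains an edge. Its *cyclomatic number* is

$$\mu(D)=1+\sum_{x\in D}(\deg_D x-1),$$

where $\deg_Dx$ counts the distinct successors of $x$ in $D$. So $\mu(D)=1$ iff $D$ is a simple cycle.

## 3. Partition Refinement as a Replayable Script

The algorithm of [WDMS20] keeps a coarse partition into *compound blocks* and a finer partition into *blocks*. Each step selects a block $S$, splits it off its compound block $C$, and refines the blocks by $H\chi_S^C\circ\xi$. We describe such a run without referring to particular states, so that it makes sense on every system.

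### 3.1. Scripts

Fix an open system $X$ and an *initial partition* $c_0\colon X\to K$ that is constant on $\sim$-classes. Unless stated otherwise, $c_0$ is constant.

**Definition 3.1.** A *name* is a list consisting of an initial entry, followed by *marks* $\langle t\rangle$ and *observations* $\langle t,o\rangle$, where $t\ge1$ is a time and $o\in H3$. The initial name of a state $x$ is

$$\nu_0(x)=\big(\text{colour of }x,\ c_0(x),\ Hc_0(\xi(x))\big).$$

The *compound* of a name is the time in its last mark. If it has no mark, its compound is the element of $K$ in its initial entry.

A *script* is a list $b_1,\dots,b_T$ of distinct names such that $b_t$ mentions only times before $t$. Its *height* is the largest number of marks in any of the names $b_t\langle t\rangle$.

A script is *run* as follows. Write $c_t(x)$ for the compound of $\nu_t(x)$, and put

$$S_t=\{x\mid\nu_{t-1}(x)=b_t\},\qquad C_t=\{x\mid c_{t-1}(x)\text{ is the compound of }b_t\}.$$

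The name $\nu_t(x)$ arises from $\nu_{t-1}(x)$ in two stages:

1. If $x\in S_t$, append $\langle t\rangle$. We say that $x$ is *selected* at time $t$.
2. If $o=H\chi_{S_t}^{C_t}(\xi(x))$ differs from the *default* $H\chi_\emptyset^{C_t}(\xi(x))$, append $\langle t,o\rangle$.

A *block* is a nonempty set of all states with a given name. The script is *complete* for $X$ if $c_T(x)=c_T(x')$ implies $\nu_T(x)=\nu_T(x')$.

Two consequences drive the rest of the paper. First, a script of height $h$ selects each state of *any* system at most $h$ times. Second, by (2.2), step $t$ renames only the states in $S_t$ and their predecessors.

### 3.2. Correctness

**Lemma 3.2.** *For every script and every time $t$:*

1. *Morphisms that preserve the initial partition preserve $\nu_t$.*
2. *If $\nu_t(x)=\nu_t(x')$, then $Hc_t(\xi(x))=Hc_t(\xi(x'))$.*

*Proof.* Both claims hold for $t=0$, and we argue by induction.

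(1) The sets $S_t$ and $C_t$ of the domain are the preimages of those of the codomain. So a state and its image receive the same marks and observations.

(2) The names of $x$ and $x'$ agree at time $t-1$, so their structures agree under $Hc_{t-1}$. Since $\chi_\emptyset^{C_t}$ factors through $c_{t-1}$, they have the same default. At time $t$ they either record the same observation or both record none. In both cases they agree under $H\chi_{S_t}^{C_t}$. Now apply Fact 2.1, noting that $c_t$ factors through $\langle c_{t-1},\chi_{S_t}^{C_t}\rangle$. ∎

**Corollary 3.3.** *If a script is complete for $X$, then $x\sim x'$ iff $\nu_T(x)=\nu_T(x')$.*

*Proof.* For "only if", apply Lemma 3.2(1) to the simple quotient. Conversely, $\nu_T$ and $c_T$ have the same kernel, which is a congruence by Lemma 3.2(2). ∎

### 3.3. Efficiency

Consider a system $X+N$ with no edges from $X$ to $N$. We run a script on $N$ only. The *configuration* of $N$ consists of the interned names of its states and of one cell for each pair $(x,C)$, where $x\in N$ has an edge into the compound block $C$. This cell holds $w_{\xi(x)}(C)$, and all edges from $x$ into $C$ point to it, as in [WDMS20]. We also list the states of $N$ by name, and the edges leaving them by target.

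The initial configuration takes time $O(\|N\|)$. The cells come from (2.1). If $c_0$ is constant and $Z=\emptyset$, then $Hc_0(\xi(x))$ is the type of $x$. We use other initial data only for positive encodings, where Lemma 2.4 applies.

To perform step $t$, we need those members of $S_t$ that lie in $N$ or are successors of states in $N$. We mark the former and group the edges into $S_t$ by source. For each source, two calls of $\mathsf{update}$ give its observation, its default, and its weights for $S_t$ and $C_t\setminus S_t$. The weight for $C_t\setminus S_t$ overwrites the old cell, and the edges into $S_t$ get a new cell. By (2.2), nothing else changes. Hence:

> $(\ast)$ Step $t$ takes time $O(1+|S_t\cap N|+e_t)$, where $e_t$ is the number of edges from $N$ into $S_t$.

With a script we store the table $b_t\mapsto t$ and the compound of each $b_t$. From the final compound of a state, we can then read off all its marks in constant time each.

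**Proposition 3.4 (Replay).** *Suppose we have a script of length $T$ and height $h$, and know the final compound of every state of $X$. Then the script can be run on $N$ in time $O(\|N\|(h+1)\lg\lg T)$.*

*Proof.* We keep a priority queue of times. For each successor $y\in X$ of a state in $N$, we register $y$ with each of its at most $h$ selection times and enqueue these times. Whenever a state of $N$ receives a name of the form $b_t$, initially or later, we enqueue $t$. This time lies in the future, because $b_t$ mentions only earlier times.

We repeatedly extract the least time $t$ and perform step $t$. The members of $S_t$ that we need are the states registered with $t$ and the states of $N$ currently named $b_t$. At a time that is never enqueued there are no such members, so the configuration does not change.

Each state is selected at most $h$ times. By $(\ast)$, the total number of renamings, and hence of queue operations, is $O(\|N\|(h+1))$, and the same bound covers all other work. A van Emde Boas queue [vEB77], kept with the script, takes time $O(\lg\lg T)$ per operation. ∎

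Scripts are produced by Hopcroft's rule.

**Construction 3.5 (Halving).** Give the states positive weights $g$. While some compound block contains two blocks, take two of them and select the lighter one, appending its name to the script.

Each step increases the number of nonempty compound blocks. So the construction ends with a complete script of length less than $|X|$. A selected name never reappears, as Definition 3.1 requires. Maintaining the lists and weights of blocks takes constant time per renaming.

Each selection of a state at least halves the weight of its compound block. For $g=1$, the height is therefore at most $\log_2|X|$, and the time is $O(\|X\|\lg|X|)$.

## 4. Online Minimization for Every Refinement Interface

Replaying the current script on new states need not separate all of them, so the script must be extended. To keep its height small, we rebuild its tail from time to time.

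We divide the inserted states into *layers* $X_1,\dots,X_k$, oldest first, with $\|X_i\|>2\|X_{i+1}\|$. We keep one script with checkpoints $0=T_0\le T_1\le\dots\le T_k$, and maintain these invariants:

1. The first $T_i$ steps are complete for $X_1+\dots+X_i$, and later steps do not rename these states.
2. For $i\ge1$, every compound at time $T_i$ contains a state of $X_1+\dots+X_i$. We store the name of such a state and the oldest state in the compound.
3. For $x\in X_i$, we store its final compound. For each $j<i$, we also store a *snapshot* of its name and cells at time $T_j$.

**Algorithm 4.1.** To insert a nonempty set $N$:

1. Replay the script on $N$, taking a snapshot at each checkpoint.
2. Make $N$ the last layer. While the last layer is at least half as large as the one before it, merge the two. Call the resulting layer $L=X_{j+1}$.
3. Cut the script back to time $T_j$ and restore the configuration of $L$ from the snapshots. Call the states of $X_1,\dots,X_j$ *old*, and likewise the compounds containing them.
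4. Extend the script as long as one of the following is possible:
   - in an old compound, select a block of $L$ whose name differs from the stored name;
   - in any other compound, select the smaller of two blocks.
5. Let $T_{j+1}$ be the length of the script, and record the data required by invariants (2) and (3). Identify each state of $N$ by the oldest state in its compound.

**Theorem 4.2.** *Under Assumption 2.2, Algorithm 4.1 solves online minimization. Insertions of total size $s$ take expected time $O(s\lg^2s\,\lg\lg s)$.*

*Proof.* A name determines its compound, so step 4 never selects an old state. Old states have no edges into $L$, so they are never renamed. Each selection splits a compound block into two nonempty parts, so step 4 terminates.

At that point all states in a compound have the same name. This gives invariants (1) and (2). The snapshots at $T_0,\dots,T_j$ remain valid, because this part of the script is unchanged. By Corollary 3.3, the identifiers are correct. They are permanent because insertions do not change $\sim$ on earlier states.

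After its first selection in step 4, a state lies in a compound block contained in $L$. Every further selection halves that block. So step 4 adds at most $1+\log_2|L|$ to the height, and by $(\ast)$ steps 3–5 take time $O(\|L\|\lg s)$.

Whenever an existing layer is merged, the layer containing its states grows by a factor of at least $3/2$. Each state and edge therefore takes part in steps 3–5 only $O(\lg s)$ times, for a total of $O(s\lg^2s)$.

There are $O(\lg s)$ layers, so the height is $O(\lg^2s)$. The length of the script is less than $s$. By Proposition 3.4, step 1 takes time $O(\|N\|\lg^2s\,\lg\lg s)$, including the snapshots. ∎

## 5. Cyclic Components and Their Skeletons

From now on the encoding is positive. Hence a morphism $h$ maps the successors of $x$ *onto* the successors of $h(x)$.

In this section, systems are open and every state has an internal successor. The *label* of $x$ is $\lambda(x)=H!(\xi(x))\in H(1+Z)$. It retains the constants and collapses all internal states. We intern labels by Lemma 2.4. The second claim of that lemma gives:

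> $(\dagger)$ If $\lambda(x)=\lambda(x')$ and a map $\kappa$ sends all internal successors of $x$ and $x'$ to one element, then $H\kappa(\xi(x))=H\kappa(\xi(x'))$.

### 5.1. Levels

**Definition 5.1.** The *level* $d(x)\in\mathbb N\cup\{\infty\}$ is the least $k$ such that two internal paths of length $k$ from $x$ end in states with different labels. A *junction* is a state with at least two distinct internal successors.

Morphisms preserve labels, and they map and lift paths. So they preserve levels.

**Lemma 5.2.** *Let $D$ be simple and strongly connected, and put $\mu=\mu(D)$. If $\mu=1$, all levels are infinite. If $\mu\ge2$, all levels are finite, and each level contains fewer than $2\mu$ states.*

*Proof.* The first claim is clear. Suppose that one level is infinite. Then all are, so all infinite paths from a state spell the same word of labels. By $(\dagger)$, having the same word is a congruence. By simplicity there is no junction, so $\mu=1$.

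Now let $\mu\ge2$. There are at most $\mu-1$ junctions. Together they have at most $2(\mu-1)$ internal successors. From each such successor, follow the unique path up to and including the first junction. These paths cover $D$. The level drops by exactly one at each step of such a path, so each path meets each level at most once. ∎

### 5.2. Computing Levels

We write $\operatorname{lcp}$ for the length of the longest common prefix of two words. The next lemma is the skew algorithm [KSB06], in its version for trees [FLMM09].

**Lemma 5.3.** *In a labelled rooted forest, assign to each node the word on its path to the root. After linear preprocessing, we can find the lcp of two such words, and any ancestor of a node, in constant time.*

*Proof.* Ancestor queries are handled in [BF04]. Rename the labels to small positive integers and pad words with zeros. It suffices to sort the nodes by their words and find the lcp of neighbours, because range minimum queries [BF00] then answer all other queries.

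Discard the nodes in the most frequent residue class of depths modulo $3$. The others form a forest under the third-ancestor map. Label each of them by the rank of its first three letters, found by radix sort, and recurse. This sorts the retained nodes. It also gives the lcp of any two of them, after we inspect a constant number of further letters.

After a common shift of at most two, any two nodes reach two retained nodes, or one of the words ends. So we can compare any two nodes, and find their lcp, in constant time. Sort the discarded nodes by their label and the rank of their parent, and merge the two lists. The time satisfies $T(n)\le T(2n/3)+O(n)$. ∎

**Proposition 5.4.** *Let $D$ be a strongly connected open system.*

1. *The levels of $D$ can be computed in time $O(\|D\|)$.*
2. *Afterwards, let $N$ be a strongly connected set of further states, with edges into $N+D+Z$, at least one of which enters $D$. The levels of $N$ in the system $N+D$ can be computed in time $O(\|N\|)$.*

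*Proof.* We choose an internal successor $x^+$ for each state $x$. In $D$, we follow a spanning in-tree to a root $\rho$ and choose $\rho^+$ arbitrarily. In $N$, we follow a spanning in-tree to a state whose chosen successor is some $y_0\in D$.

Put $\pi(x)=\lambda(x)\lambda(x^+)\lambda(x^{++})\cdots$, with positions counted from $0$. Write $\operatorname{lcp}(x,y)$ for the lcp of $\pi(x)$ and $\pi(y)$. For $k<d(u)$, every internal path of length $k$ from $u$ ends in the label $\pi(u)[k]$. Therefore

$$d(x)=1+\min_{u}\ \min\big(d(u),\operatorname{lcp}(u,x^+)\big),$$

where $u$ ranges over the internal successors of $x$.

Given the lcp values, and in case (2) the levels of $D$, this is a shortest path problem with unit lengths and given start values. By strong connectivity, each level sought exceeds the least start value by less than the number of states concerned. We may drop all larger start values and use breadth-first search with buckets. It remains to compute one lcp value per edge.

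(1) The map $x\mapsto x^+$ has a single cycle in $D$. So all words $\pi(x)$ have a common period of at most $|D|$ from position $|D|$ on. Two of them are equal as soon as they agree on $2|D|$ letters.

Replace the edge leaving $\rho$ by a path of $2|D|$ new nodes spelling a prefix of $\pi(\rho^+)$, and apply Lemma 5.3. This gives, in constant time, all lcp values within $D$ and all letters at positions below $2|D|$. We keep this structure.

(2) Apply Lemma 5.3 to the in-tree on $N$. Consider $u,u'\in N$, where $u$ reaches $y_0$ after $k$ steps and $u'$ reaches it no sooner. Either the tree shows a mismatch in the first $k$ letters, or the query reduces to comparing $y_0$ with the $k$-th successor of $u'$. We are thus left with a batch of queries $\operatorname{lcp}(u,y)$ with $u\in N$ and $y\in D$.

We go through the tree from the leaves to the root. At $u$, let $Y(u)\subseteq D$ consist of the states queried against $u$, together with the states $\beta(u')^+$ for the children $u'$ of $u$ with $Y(u')\ne\emptyset$. If $Y(u)\ne\emptyset$, we find an element $\beta(u)\in Y(u)$ that maximizes $\operatorname{lcp}(u,-)$ by *duels*, in the manner of Vishkin [Vis85].

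To compare $y$ and $y'$, let $k=\operatorname{lcp}(y,y')$. Keep $y'$ if $k$ is finite and $\pi(u)[k]=\pi(y')[k]$, and keep $y$ otherwise. If $\pi(u)$ leaves their common prefix, the two have the same lcp with $u$. Otherwise position $k$ decides. So the survivor is at least as good as the loser. A duel takes constant time, and there are $O(\|N\|)$ duels.

Put $e(u)=\operatorname{lcp}(u,\beta(u))$. By maximality, every $y\in Y(u)$ satisfies

$$\operatorname{lcp}(u,y)=\min\big(e(u),\operatorname{lcp}(\beta(u),y)\big).\tag{5.1}$$

We now compute $e$ from the root to the leaves. If $u$ and $\beta(u)$ have different labels, then $e(u)=0$. Otherwise $e(u)=1+\operatorname{lcp}(u^+,\beta(u)^+)$. The last term is a query within $D$ if $u^+=y_0$. If not, it is given by (5.1), since $\beta(u)^+\in Y(u^+)$. Finally, (5.1) answers all queries. ∎

### 5.3. Skeletons

Let $D$ be simple and strongly connected, with $\mu=\mu(D)\ge2$. Let $N$ be empty or as in Proposition 5.4(2). We keep the successors $x^+$ chosen in that proof.

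**Definition 5.5.** A level is *critical* if it contains a junction of $D$ or an internal successor of a junction of $D$. Let $D^*$ and $N^*$ consist of the states of $D$ and $N$ on critical levels.

For $u\in N+D$, let $u{\downarrow}$ be the first state on a critical level in the sequence $u,u^+,u^{++},\dots$. Let $\gamma(u)$ be the word of labels strictly before it. The *skeleton* is the open system on $N^*+D^*$ in which $x$ has structure $H{\downarrow}(\xi(x))$ and colour $\gamma(x^+)$.

The sequence always reaches a junction of $D$, so $u{\downarrow}$ exists. For a non-critical $u$ we have $u{\downarrow}=u^+{\downarrow}$ and $\gamma(u)=\lambda(u)\gamma(u^+)$. So the words can be interned one letter at a time. The skeleton of $D$ thus takes time $O(\|D\|)$, and its extension to $N$ takes a further $O(\|N\|)$.

**Lemma 5.6.**

1. *The system $D^*$ is simple and has fewer than $6\mu^2$ states.*
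2. *A morphism $\varphi\colon N+D\to D$ that is the identity on $D$ restricts to a morphism $N^*+D^*\to D^*$.*

*Proof.* (1) There are fewer than $3\mu$ critical levels, so Lemma 5.2 gives the size bound.

Let $\approx$ be a congruence on $D^*$. For $u,u'\in D$, put $u\equiv u'$ if $\gamma(u)=\gamma(u')$ and $u{\downarrow}\approx u'{\downarrow}$. We show that $\equiv$ is a congruence. Then it is equality, and so is its restriction $\approx$.

Let $\kappa$ be the quotient map of $\equiv$, and let $u\equiv u'$. There are three cases.

- The states are not critical. Then neither is a junction, their labels agree, and $u^+\equiv u'^+$. Apply $(\dagger)$.
- They are critical, with the empty word as their common colour. Then all their internal successors are critical, so $\kappa$ and $\kappa\circ{\downarrow}$ agree on them. The claim follows from Lemma 2.4 and $u\approx u'$.
- They are critical, with a nonempty common colour. Then neither is a junction, and $\gamma(u^+)=\gamma(u'^+)$. From $u\approx u'$ and positivity we get equal labels and $u^+{\downarrow}\approx u'^+{\downarrow}$. So $u^+\equiv u'^+$, and $(\dagger)$ applies again.

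(2) The map $\varphi$ preserves labels and levels. If $u$ is not critical, then $\varphi(u)$ is not a junction, so $\varphi(u^+)=\varphi(u)^+$. Induction along $(-)^+$ gives $\varphi(u{\downarrow})=\varphi(u){\downarrow}$ and $\gamma(\varphi(u))=\gamma(u)$.

The first equation shows that $\varphi$ preserves the structure of the skeleton. For the colours, note that all internal successors of a state of $D$ have the same word $\gamma$. Hence $\gamma(x^+)=\gamma(\varphi(x^+))=\gamma(\varphi(x)^+)$. ∎

## 6. Output-Sensitive Minimization

We maintain the simple quotient $M$ of all inserted states, called the *store*. Its states serve as identifiers. Its components are ordered by age, and edges lead only to the same or an older component. As $M$ is simple, its structure map is injective. A table gives each $y\in M$ from the interned value of $\xi(y)$.

We decompose each inserted batch into components and insert these from the bottom up. Edges into states already treated are redirected to the store. It therefore suffices to insert a single component $N$.

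If $N$ is one state without a loop, we look up its structure in the table and add it if it is absent. From now on, $N$ is cyclic. Let $q\colon M+N\to M'$ be the simple quotient, where $M\subseteq M'$ and $q$ is the identity on $M$.

We regard a component as an open system whose constants are the states outside it. Every component of a simple coalgebra is simple in this sense, because a congruence on it extends by equality to the whole coalgebra.

**Lemma 6.1.** *The set $q[N]$ lies in one component $D$ of $M'$. Moreover, one of the following holds.*

1. *Some edge from $N$ enters $D\cap M$. Then $D$ is the youngest stored component that $N$ has an edge into.*
2. *There is no such edge. Then $D$ is the simple quotient of the open system $N$, and it is either a stored component or equal to $M'\setminus M$.*

*Proof.* By positivity, $q[N]$ is strongly connected. Since $M$ is closed under successors, $D$ is either a component of $M$ or disjoint from $M$.

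In case (1), $D$ is stored. Every stored successor of a state in $N$ is also a successor of a state in $D$. So it lies in $D$ or in an older component.

In case (2), the successors of $q(x)$ inside $D$ are the images of the successors of $x$ inside $N$. So $q[N]$ is closed under successors within $D$, which forces $q[N]=D$. Thus $q$ restricts to a surjective morphism of open systems from $N$ to the simple system $D$. ∎

### 6.1. Minimizing and Recognizing a Component

**Lemma 6.2.** *The simple quotient $D$ of a strongly connected cyclic open system $N$ can be computed in time $O(\|N\|\lg\mu(D))$.*

*Proof.* Compute the levels by Proposition 5.4(1).

Suppose that they are infinite. By $(\dagger)$, two states are equivalent iff they spell the same infinite word, and each internal edge shifts this word by one letter. Take any cycle of $N$ and find the primitive root of its label word [KMP77]. A traversal of $N$ assigns to each state its position modulo the length of this root. These positions are the classes.

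Otherwise, apply Construction 3.5 with initial partition $c_0=d$. Let $g(y)$ be one plus the number of edges into $y$. By Lemma 3.2(1), a $\sim$-class $F$ is never split. So if $F$ lies in the level $L$, its states are selected at most $\log_2(g(L)/g(F))$ times.

By Lemma 5.2, each level contains fewer than $2\mu(D)$ classes. By $(\ast)$ and concavity of the logarithm, the steps cost at most a constant times

$$\sum_L\sum_{F\subseteq L}g(F)\log_2\frac{g(L)}{g(F)}\ \le\ \sum_L g(L)\log_2(2\mu(D))\ \le\ \|N\|\log_2(2\mu(D)).$$

In both cases we present $D$ by one state from each class, with redirected edges. Then $\|D\|\le\|N\|$. ∎

To recognize stored components, we make the choices in Construction 3.5 canonical, much as in canonical colour refinement [BBG17].

**Lemma 6.3.** *Let $D$ be a simple, strongly connected cyclic open system, and put $\mu=\mu(D)$. In time $O(\|D\|\lg\mu)$ we can compute:*

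1. *if $\mu\ge2$, a complete script for $D^*$ of length less than $6\mu^2$ and height $O(\lg\mu)$;*
2. *a numbering of $D$ and a code, such that two systems have the same code iff they are isomorphic. In that case, the numberings give the isomorphism.*

*Proof.* If $\mu=1$, the label word of the cycle is primitive. We number the states from the start of its least rotation [Boo80], comparing labels by their identifiers.

If $\mu\ge2$, we apply Construction 3.5 to $D^*$ with $g=1$. A block receives a serial number when it appears, either at time $0$ or as a part of a block that splits properly. Blocks that appear together are numbered in the order of the identifiers of their names. A block that is merely renamed keeps its number.

In each step, take the block of least number that shares its compound with another block. Compare it with the block of next least number in that compound. Select the smaller of the two, or the first in a tie. Fewer than $2|D^*|$ blocks ever appear, so sorting and heaps cost $O(|D^*|\lg|D^*|)$ in total. With Lemma 5.6(1), this proves (1).

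The final blocks are singletons, so their serial numbers order $D^*$. We number these states first. Then we take them in order, and from each we follow the unique path through non-critical states, numbering states until we meet a numbered one. This reaches all of $D$.

Identifiers never change. By induction over time, two isomorphic systems therefore produce the same names and make the same choices. So their numberings correspond.

The code is the interned list of the structures $\xi(x)$, in the order of the numbering. In each structure, internal states are replaced by their numbers, tagged to differ from constants (Lemma 2.4). Isomorphic systems have the same code, and equal codes exhibit an isomorphism. ∎

With each stored cyclic component we keep its code and numbering. If $\mu\ge2$, we also keep the data of Proposition 5.4(1), the skeleton, its script, and the final names of its states.

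### 6.2. The Algorithm

**Algorithm 6.4.** To insert a cyclic component $N$:

1. If $N$ has no edge into $M$, go to step 4. Otherwise, let $D$ be the youngest component that it has an edge into. If $D$ is not cyclic, go to step 4.
2. Construct a candidate map $\varphi\colon N\to D$, extended by the identity on $M$. If a lookup fails, go to step 4.
   - Suppose that $\mu(D)=1$. Take an edge from some $x_0\in N$ to some $y_0\in D$, and map $x_0$ to the predecessor of $y_0$ in $D$. Extend $\varphi$ along a spanning out-tree of $N$, advancing one step in $D$ per edge.
   - Suppose that $\mu(D)\ge2$. Compute the levels of $N$ in $N+D$, build $N^*$, and replay the script of $D^*$ on it. Map each state of $N^*$ to the state of $D^*$ with the same final name.
   - In the latter case, treat each remaining $x\in N$ after $x^+$. Redirect all its edges into $N+D$ to $\varphi(x^+)$, and look up the resulting structure in the store to get $\varphi(x)$.
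3. Test whether $H\varphi(\xi(x))=\xi(\varphi(x))$ for all $x\in N$. If so, return $\varphi$.
4. Minimize the open system $N$ and compute the code of the result. If a stored component has this code, return the induced map into it. Otherwise add the result as the youngest component, and return the quotient map.

### 6.3. Correctness and Efficiency

**Theorem 6.5.** *Let $H$ satisfy Assumption 2.2 and have a positive encoding. Online minimization of insertions of total size $s$ takes expected time*

$$O(s\cdot\lg\mu\cdot\lg\lg\mu),$$

*where $\mu$ is the largest cyclomatic number of a component of the final simple quotient.*

*Proof.* If step 3 succeeds, then $\varphi$ is a morphism onto the simple coalgebra $M$ and is the identity on $M$. So it equals $q$.

Next we show that step 3 succeeds in case (1) of Lemma 6.1. There, step 1 finds the right component $D$, and $q$ restricts to a morphism of open systems $N+D\to D$.

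If $D$ is a cycle, then $q(x_0)$ is the predecessor of $y_0$, and $q$ maps edges to edges. So $\varphi=q$.

Otherwise, $q$ restricts to a morphism of skeletons by Lemma 5.6(2). By Lemma 3.2(1), each $x\in N^*$ has the same final name as $q(x)$. The final names in $D^*$ are distinct, by Lemma 5.6(1) and Corollary 3.3. So $\varphi=q$ on $N^*$.

For a non-critical $x$, the state $q(x)$ is not a junction. Hence $q$ sends all successors of $x$ in $N+D$ to $q(x^+)$. By induction, the structure looked up in step 2 is $\xi(q(x))$. So $\varphi=q$ on all of $N$, and step 3 succeeds.

Step 4 is therefore reached only in case (2) of Lemma 6.1. It computes the component $D$ of that lemma, up to isomorphism. If $D$ is stored, its code is found. Conversely, if the code is found, we obtain a morphism $M+N\to M$ that is the identity on $M$, and this must be $q$. If the code is not found, $D$ is new and is correctly added.

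For the running time, note that every stored component is a component of the final simple quotient. Steps 1–3 take time $O(\|N\|)$ apart from the replay, by Lemma 2.4, Proposition 5.4(2) and Section 5.3. The script has length $O(\mu^2)$ and height $O(\lg\mu)$. So by Proposition 3.4, the replay takes time $O(\|N\|\lg\mu\,\lg\lg\mu)$, whether or not the match succeeds. Step 4 takes time $O(\|N\|\lg\mu)$, by Lemmas 6.2 and 6.3. The decomposition into components and the treatment of acyclic states take linear time. ∎

Inserting an entire system as one batch gives the offline statement.

**Corollary 6.6.** *Under the hypotheses of Theorem 6.5, a coalgebra with $n$ states and $m$ edges can be minimized in expected time $O((m+n)\lg\mu\,\lg\lg\mu)$. In particular, the time is linear on every class of coalgebras whose simple quotients have components of bounded cyclomatic number.*

**Remark 6.7.**

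1. Every cyclic component of the store is created as the image of an input component, and taking images does not increase the cyclomatic number. So $\mu$ is at most the corresponding quantity for the input. It can be far smaller.
2. By interleaving with the algorithm of [WDMS20], we never exceed $O((m+n)\log n)$ offline.

**Example 6.8.**

1. The corollary applies to deterministic automata, transition systems, Markov chains, and colour refinement. For $\mu\le1$, it yields the linear bounds of [PTB85, Rev92, DPP04, AZ08], although those algorithms are deterministic and ours is randomized.
2. For polynomial functors of bounded arity, Theorem 6.5 provides hash-consing of regular trees and recursive types. Equality is tested in constant time, and the total time is quasilinear, in place of the quadratic bound of [Mau00].
3. For composite functors, [WDMS20, Section 8] introduces intermediate states and passes to a coproduct of the constituent functors. This preserves positivity. So Theorem 6.5 covers labelled transition systems and Segala systems, with $s$ and $\mu$ measured after this translation.
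4. Systems with weights of both signs are covered by Theorem 4.2.

## 7. Changing Old States

Definition 2.5 does not allow an old state to gain edges, an operation studied for instance in [DCX+13]. We can simulate such a change by inserting fresh copies of all ancestors of the state. A short reduction shows that one should not expect to do much better.

The *orthogonal vectors conjecture* concerns two sets $A,B\subseteq\{0,1\}^k$ of $n$ vectors each. It says that for no $\varepsilon>0$ can a randomized algorithm decide in time $n^{2-\varepsilon}k^{O(1)}$ whether some $a\in A$ and $b\in B$ are orthogonal. It follows from the randomized strong exponential time hypothesis [Wil05].

**Proposition 7.1.** *Under this conjecture, for no $\varepsilon>0$ can one process $s$ state insertions, edge insertions and bisimilarity queries in time $O(s^{2-\varepsilon})$. This holds even for acyclic transition systems.*

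*Proof.* Create a path $p_n\to\dots\to p_1$, whose states are pairwise inequivalent, and states $u_0,\dots,u_k$ without edges. For each $a\in A$, create a state $a$ with edges to $u_0$ and to all $u_i$ with $a_i=1$. Create a state $z$ with a single edge to $u_0$. Finally, create a state $r$ with successor set $A$ and a state $r'$ with successor set $A\cup\{z\}$.

For the $j$-th vector $b\in B$, insert $u_i\to p_j$ for all $i$ with $b_i=1$, and ask whether $r\sim r'$. Then insert $u_i\to p_j$ for all other $i$, including $0$.

At the time of the query, $u_i\sim u_0$ iff $b_i=0$. So $a\sim z$ iff $a$ and $b$ are orthogonal. Moreover, $r\sim r'$ iff $a\sim z$ for some $a\in A$. We have used $s=O(nk)$ operations. ∎

## 8. Conclusions and Further Work

We have shown that coalgebraic minimization can be done online in quasilinear time for every functor in the framework of [WDMS20]. For positive encodings, the cost per edge depends only on the cyclomatic numbers of the components of the result. Both theorems rest on the fact that the smaller-half bound is a property of the script, and so holds on every system on which the script is run.

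The factor $\lg\lg\mu$ comes only from the priority queue in Proposition 3.4, and we do not know whether it can be removed. It also remains open whether a bound in terms of $\mu$ is possible when weights may cancel, since morphisms can then break up components.

For the offline problem, Algorithm 6.4 shows where the remaining difficulty lies: in strongly connected systems of large cyclomatic number. Whether these admit minimization in time $o(m\log n)$ is open, already for automata over two letters.
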